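\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\hs}{\mathrm h}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Ramification and the prime of infinite value]{Ramification and the
prime of infinite value: a short proof of the Cutkosky--Ghezzi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K^*/K$ be a finite extension of algebraic function fields of
characteristic zero, with a rank 1 valuation. Cutkosky and Ghezzi proved a
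relative local uniformization theorem for $K^*/K$ which also resolves the
formal prime ideals of elements of infinite value.

We give a short proof of their theorem. It does not assume local
monomialization, resolution of singularities or local uniformization. The
primes of infinite value are resolved one variable at a time, by replacing the
variable with a truncation of its formal minimal polynomial and applying
Abhyankar's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero, a finite extension $K^*/K$ of algebraic
function fields over $k$, and a $k$-valuation $\nu$ of $K^*$ with valuation
ring $V^*$. Put $V=V^*\cap K$, and let $\Gamma\subset\Gamma^*$ be the value
groups. By Zariski's theorem \cite{Z}, both $V$ and $V^*$ are unions of
algebraic regular local rings. Cutkosky and Piltant \cite[Theorem 6.3]{CP}
found a relative form of this. They exhaust $V^*$ by regular local rings $S$
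lying over toric local rings $R$ of $K$, so that, after extending the residue
field, $\hat R$ is the ring of invariants of $\Gamma^*/\Gamma$ in $\hat S$.

Assume from now on that $\nu$ has rank 1. If $R$ is an algebraic local ring
dominated by $V^*$, the elements of $\hat R$ which are limits of sequences in
$R$ whose values tend to infinity form a prime ideal $p(\hat R)_\infty$. Write
$$
\overline R=\hat R/p(\hat R)_\infty .
$$
Let $\lambda=\lambda_V$ be the least dimension of $\overline R$, over the normal
algebraic local rings $R$ with quotient field $K$ dominated by $V$, and define
$\lambda_{V^*}$ in the same way. Write $\kappa_B$ for the residue field of a
local ring $B$. Let $s$ be the rational rank of $\nu$, and set
$$
n=\trdeg_kK-\trdeg_k\kappa_V,\qquad e=[\Gamma^*:\Gamma],\qquad
f=[\kappa_{V^*}:\kappa_V].
$$
Choose a primitive element $\tau$ of $\kappa_{V^*}$ over $\kappa_V$, an
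algebraic closure $k'$ of $\kappa_{V^*}$, and a primitive $e$-th root of unity
$\zeta\in k'$.

We prove the following two theorems of Cutkosky and Ghezzi. Together they
contain Theorems 1.3, 8.1 and 8.2 of \cite{CG}.

\begin{Theorem}\label{Main1}
We have $\lambda_{V^*}=\lambda_V$. There are a directed set $I$ and, for
$j\in I$, algebraic local rings $R_0(j)\subset R_j\subset S_j$ dominated by
$V^*$, with quotient fields $K$, $K$ and $K^*$, having the following
properties. The index $j$ is omitted in {\rm(1)--(4)}.
\begin{enumerate}
\item $R_0$ and $S$ are regular, with regular parameters $x_1,\dots,x_n$ and
$y_1,\dots,y_n$ such that
$$
x_i=\delta_i\,y_1^{a_{i1}}\cdots y_s^{a_{is}}\quad(i\le s),\qquad
x_i=y_i\quad(i>s),
$$
where the $\delta_i$ are units of $S$ and $A=(a_{im})$ has entries in $\N$. The
groups $\Lambda=\sum_{i\le s}\Z\nu(x_i)$ and $\Omega=\sum_{i\le s}\Z\nu(y_i)$
have rank $s$. The ring $R$ is a normal local ring of a toric blowup of $R_0$,
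and $S$ lies over $R$.

\item $|\det A|=e$ and $\Gamma^*/\Gamma\cong\Z^s/A\Z^s$. Moreover
$\kappa_S=\kappa_R[\tau]$ has degree $f$ over $\kappa_R$, and
$[Q(\hat S):Q(\hat R)]=ef$.

\item There are $g_1,\dots,g_{n-\lambda}\in\hat R_0$, with
$g_i\equiv x_{s+i}\bmod m_{\hat R_0}^2$, which generate both $p(\hat R)_\infty$
and $p(\hat S)_\infty$. The ring $\overline S$ is regular, and $\overline R$ is
normal with a toric singularity.

\item $\hat S\otimes_{\kappa_S}k'=k'[[\bar y_1,\dots,\bar y_s,y_{s+1},\dots,y_n]]$,
where $x_i=\bar y_1^{a_{i1}}\cdots\bar y_s^{a_{is}}$ for $i\le s$. Let
$c\in\Z^s/A\Z^s\cong\Gamma^*/\Gamma$ act by multiplying $\bar y_i$ by
$\zeta^{(\adj(A)c)_i}$ and fixing $y_{s+1},\dots,y_n$. The ring of invariants
is $\hat R\otimes_{\kappa_R}k'$.

\item If $j<j'$, then $R_j\subset R_{j'}$ and $S_j\subset S_{j'}$, and the two
actions of $\Gamma^*/\Gamma$ are compatible. Each of $y_1(j),\dots,y_s(j)$ is a
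unit of $S_{j'}$ times a monomial in $y_1(j'),\dots,y_s(j')$, and the matrix of
exponents has nonzero determinant. Finally,
$$
V=\cup R_j,\qquad V^*=\cup S_j,\qquad \Gamma=\cup\Lambda_j,\qquad
\Gamma^*=\cup\Omega_j .
$$
\end{enumerate}
\end{Theorem}

Here $k'[[\cdots]]$ stands for the union of the power series rings over the
finite extensions of $\kappa_S$ in $k'$. With completed tensor products and the
full power series ring, the statement and the proof are the same.

\begin{Theorem}\label{Main2}
The rings $\overline U=\cup\overline R_j$ and $\overline U^*=\cup\overline S_j$
are Henselian valuation rings, and are immediate extensions of $V$ and $V^*$.
If $k=\kappa_{V^*}$ is algebraically closed, then $\Gamma^*/\Gamma$ acts on
$\overline S_j$ and on $\overline U^*$, with invariants $\overline R_j$ and
$\overline U$, and $Q(\overline U^*)$ is a finite Galois extension of
$Q(\overline U)$ with group $\Gamma^*/\Gamma$.
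\end{Theorem}

The proof in \cite{CG} follows the elements of infinite value through the
algorithm of Cutkosky's local monomialization theorem \cite{C}, and then appeals
to the main results of \cite{CP}. Cutkosky and ElHitti \cite{CE} extend the
resolution of $p(\hat R)_\infty$ to higher rank, taking the rank 1 case from
\cite{CG}. This prime is also known as the implicit ideal \cite{HOST}. For a
single quasi-excellent ring it is treated with key polynomials by San Saturnino
\cite{SS} and by Decaup \cite{D}.

Our proof uses one construction three times. The construction, given in Section
\ref{SecFinite}, is the method of Jung \cite{J}: when the discriminant of a
finite extension is a monomial, Abhyankar's lemma and a toric blowup lift a
regular system of parameters to the extension. Its global counterpart is used
for weak toroidalization \cite{AK}, \cite{ADK}.

In Section \ref{SecRes} we apply it to extensions $L(\phi(t))\subset L(t)$,
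where $\phi$ is a polynomial. Taking for $\phi$ the minimal polynomial of a
branch point gives local uniformization. This is the argument of Bogomolov and
Pantev \cite{BP} (see also \cite{P}), based on an idea of Belyi \cite{B}, which
we carry out along a valuation. Taking for $\phi$ a truncation of the
\emph{formal} minimal polynomial of $t$ produces a regular parameter of infinite
value. This step, Proposition \ref{PropRelation}, is the one which we have not
seen elsewhere, and it replaces the algorithm. In Section \ref{SecRam} we apply
the construction to $K\subset K^*$ and prove both theorems.

No result of \cite{C}, \cite{CP} or \cite{CG} is used. The auxiliary Theorem 6.5
of \cite{CG} also factors certain birational extensions into monoidal
transforms. That is not asserted in the theorems above, and we do not prove it.

\section{Notations}

We write $m_B$ for the maximal ideal of a local ring $B$, and $\hat B$,
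$B^{\hs}$, $B^{\sh}$ for its completion, Henselization and strict
Henselization. The quotient field of a domain $B$ is $Q(B)$. Let $W$ be the
completion of $V^*$ in the topology of $\nu$. It is a rank 1 valuation ring, and
its valuation is again called $\nu$. For a subring $B\subset W$, let $B_\nu$ be
the localization of $B$ at $B\cap m_W$.

The letter $L$ always denotes a field between $k$ and $K^*$. A \emph{model} of
$L$ is a local ring $k[a_1,\dots,a_m]_\nu$ with quotient field $L$, where
$a_i\in V^*$. We call the $a_i$ generators of the model. The models of $L$ form
a directed system with union $V^*\cap L$. If $R$ is a model of $L$ and $L'$ is
finite over $L$, the model of $L'$ \emph{lying over} $R$ is $B_\nu$, where $B$
is the integral closure of $R$ in $L'$.

Besides standard commutative algebra, including the basic properties of
Henselization \cite[\S18]{EGA}, we use three classical facts.

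\smallskip
\noindent\textbf{Perron's lemma} (\cite{Z}; see \cite[Lemma 4.2]{KK}).
\emph{Given finitely many nonnegative elements of a finitely generated subgroup
of $\mathbf R$, the subgroup has a basis of positive numbers in which all these
elements have nonnegative coordinates.}

\smallskip
\noindent\textbf{Abhyankar's lemma} \cite[XIII, 5.3]{SGA}.
\emph{Let $C\supset\Q$ be a strictly Henselian regular local ring, and let
$x_1,\dots,x_r$ be part of a regular system of parameters. A normal domain
containing $C$, finite over $C$ and \'etale where $x_1\cdots x_r\ne0$, embeds
over $C$ in $C[x_1^{1/N},\dots,x_r^{1/N}]$ for some $N$.}

\smallskip
\noindent\textbf{Ostrowski's lemma} \cite[\S20]{E}.
\emph{The degree of a finite extension of a Henselian valued field of residue
characteristic zero is the ramification index times the residue degree.}

\section{The prime ideal of infinite value}

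Let $B$ be a Noetherian local ring dominated by $W$. The least value
$\nu(m_B)$ of an element of $m_B$ is positive, so the inclusion of $B$ extends
to a homomorphism $\hat B\to W$. Its kernel is $p(\hat B)_\infty$, and we
identify $\overline B$ with its image. Thus $B\subset B'$ implies
$\overline B\subset\overline{B'}$, and $\overline B=B$ if $B$ is complete. The
next two lemmas correspond to Lemma 6.2 and Theorems 7.3 and 7.4(1) of
\cite{CG}.

\begin{Lemma}\label{LemmaDim}
If $R\subset R'$ are models of $L$, then $\dim\overline{R'}\le\dim\overline R$.
\end{Lemma}

\begin{proof}
Write $R'=R[a_1,\dots,a_m]_\nu$ and put $B=\overline R[a_1,\dots,a_m]_\nu$.
Since $B$ is birational over $\overline R$, the dimension inequality
\cite[Theorem 15.5]{M} gives $\dim B\le\dim\overline R$. From
$R'\subset B\subset\overline{R'}$ we get $\overline{R'}=\overline B$, which is a
quotient of $\hat B$.
\end{proof}

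\begin{Lemma}\label{LemmaVal}
The union $U_L$ of the rings $\overline R$, over all models $R$ of $L$, is a
Henselian valuation ring and an immediate extension of $V^*\cap L$.
\end{Lemma}

\begin{proof}
Let $0\ne a\in\overline R$. Choose $N$ with $N\nu(m_R)>\nu(a)$, and $a_0\in R$
with $a-a_0\in m_R^N\overline R$. Then $\nu(a_0)=\nu(a)$, so
$R'=R[m_R^N/a_0]_\nu$ is a model and $a/a_0\in1+m_{R'}\overline{R'}$. Hence
every nonzero element of $U_L$ is a unit times an element of $V^*\cap L$. It
follows that $U_L$ is a valuation ring with the same value group as
$V^*\cap L$. Its residue field is $\cup\kappa_R$, the residue field of
$V^*\cap L$. A directed union of complete local rings under local inclusions is
Henselian.
\end{proof}

By Lemma \ref{LemmaDim}, $\dim\overline R\ge\lambda$ for every model $R$ of $K$,
with equality for all large $R$. So $\lambda_V$, $\lambda_{V^*}$ and $n$ are
unchanged if we adjoin to $k$ elements of $V$ lifting a transcendence basis of
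$\kappa_V$. We do this, and \emph{assume from now on that $\kappa_{V^*}$ is
algebraic over $k$}. Every model $R$ of $L$ then has dimension $\trdeg_kL$, and
$\kappa_R$ is finite over $k$. The algebraic closure of $k$ in $\hat R$ is a
coefficient field, which we identify with $\kappa_R$.

\section{Uniformization in a finite extension}\label{SecFinite}

\begin{Definition}
A \emph{frame} of $L$ is a regular model $R$, together with regular parameters
$x_1,\dots,x_d$ and an integer $r\ge0$ such that $\nu(x_1),\dots,\nu(x_r)$ are
rationally independent. Put $R^\circ=R[1/x_1\cdots x_r]$. A \emph{monomial} of
$R$ is a unit times a product of nonnegative powers of $x_1,\dots,x_r$.

The frame has \emph{$\ell$ relations} if there are
$g_1,\dots,g_\ell\in p(\hat R)_\infty$ with
$g_i\equiv x_{r+i}\bmod m_{\hat R}^2$. The field $L$ is
\emph{$\ell$-uniformizable} if every finite subset of $L$ lies in $R^\circ$ for
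some frame $R$ with $\ell$ relations.
\end{Definition}

The units of $R^\circ$ are the quotients of monomials. Note also that the
relations of $R$ remain relations in any frame $S\supset R$ whose list of
parameters beyond the first $r$ is the same as that of $R$.

\begin{Lemma}\label{LemmaPerron}
Let $R$ be a frame, and let $E\subset V^*$ be a finite set of units of
$R^\circ$. The multiplicative group generated by $x_1,\dots,x_r$ has a basis
$x_1',\dots,x_r'$ such that $R[x_1',\dots,x_r']_\nu$ is a frame with parameters
$x_1',\dots,x_r',x_{r+1},\dots,x_d$, in which $x_1,\dots,x_r$ and the elements
of $E$ are monomials.
\end{Lemma}

\begin{proof}
The valuation embeds this group in $\mathbf R$. Choose the basis by Perron's
lemma, applied to the values of $x_1,\dots,x_r$ and of $E$. Modulo the $d$
listed elements, $R[x_1',\dots,x_r']$ is a quotient of $\kappa_R$. They
therefore generate the maximal ideal of the new model, which has dimension $d$.
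\end{proof}

Consequently, if $L$ is $\ell$-uniformizable, we can find a frame $R$ with
$\ell$ relations such that $R^\circ$ contains any given finite subset of $L$,
and finitely many given nonzero elements of $V^*\cap L$ are monomials of $R$. In
particular, $R$ can be taken to contain any given model.

\begin{Proposition}\label{PropUp}
Let $L'=L(w)\subset K^*$ be finite over $L$, and let $F$ be the minimal
polynomial of $w$. Suppose that $R$ is a frame of $L$ such that
$F\in R^\circ[T]$ and $F'(w)$ is a unit of $R^\circ[w]$. Let $D$ be the model of
$L'$ lying over $R$. Then there is a frame $S=D[y_1,\dots,y_r]_\nu$ of $L'$,
with parameters $y_1,\dots,y_r,x_{r+1},\dots,x_d$, such that
$$
x_i=\delta_i\,y_1^{a_{i1}}\cdots y_r^{a_{ir}}\quad(i\le r),
$$
with $\delta_i\in D^\times$ and $A=(a_{im})$ a matrix over $\N$. We have
$R^\circ[w]\subset S^\circ$, and
\begin{equation}\label{eqDeg}
[Q(D^{\hs}):Q(R^{\hs})]=|\det A|\cdot[\kappa_S:\kappa_R].
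\end{equation}
If $R$ has $\ell$ relations, so does $S$. All of this remains true if $S$ is
modified as in Lemma \ref{LemmaPerron}.
\end{Proposition}

\begin{proof}
The ring $R^\circ[w]$ is finite and \'etale over $R^\circ$, so it is the
integral closure of $R^\circ$ in $L'$. Hence Abhyankar's lemma applies to the
normal domain $D^{\sh}$, and gives
$$
R^{\sh}\subset D^{\sh}\subset R^{\sh}[x_1^{1/N},\dots,x_r^{1/N}].
$$
The Galois group of the ring on the right acts by multiplying the $x_i^{1/N}$ by
roots of unity, and $D^{\sh}$ is the ring of invariants of a subgroup. So there
is a lattice $M$, with $\Z^r\subset M\subset N^{-1}\Z^r$, such that $D^{\sh}$ is
spanned over $R^{\sh}$ by the $x^\omega$ with $\omega\in M_+=M\cap\Q_{\ge0}^r$.
Its rank over $R^{\sh}$ is $[M:\Z^r]$. Its maximal ideal is generated by
$x_{r+1},\dots,x_d$ and the $x^\omega$ with $0\ne\omega\in M_+$.

We descend these elements to $L'$. For $\omega\in M$, the $\Q$-divisor
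$\sum\omega_i\operatorname{div}(x_i)$ on $\operatorname{Spec}D$ pulls back to
the divisor of $x^\omega$. As $D\to D^{\sh}$ is faithfully flat and ind-\'etale,
this divisor has integer coefficients, and its fractional ideal $J$ satisfies
$JD^{\sh}=x^\omega D^{\sh}$. By Nakayama's lemma, some $\theta_\omega\in J$
generates $JD^{\sh}$. Thus $\theta_\omega/x^\omega$ is a unit of $D^{\sh}$.
Faithful flatness now shows that
\begin{itemize}
\item $\theta_\omega\theta_{\omega'}/\theta_{\omega+\omega'}$ is a unit of $D$,
and so is $\theta_\omega/x^\omega$ when $\omega\in\Z^r$;
\item $m_D$ is generated by $x_{r+1},\dots,x_d$ and the $\theta_\omega$ with
$0\ne\omega\in M_+$.
\end{itemize}

In particular $\nu(\theta_\omega)=\sum\omega_i\nu(x_i)$, and this embeds $M$ in
$\mathbf R$. Perron's lemma gives a basis $\beta_1,\dots,\beta_r$ of $M$, of
positive values, in which the standard basis of $\Z^r$ has nonnegative
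coordinates $a_{im}$. Then every element of $M_+$ has nonnegative coordinates.
Put $y_m=\theta_{\beta_m}$. The formula for $x_i$ follows, and
$$
m_D\subset(y_1,\dots,y_r,x_{r+1},\dots,x_d)\,D[y_1,\dots,y_r].
$$
So these $d$ elements generate $m_S$, the ring $S$ is regular, and
$\kappa_S=\kappa_D$.

We have $R^\circ\subset S^\circ$, and $w\in S^\circ$ because $S^\circ$ is
normal. The ring $D^{\hs}\otimes_{R^{\hs}}R^{\sh}$ is a product of
$[\kappa_D:\kappa_R]$ conjugates of $D^{\sh}$, each of rank
$[M:\Z^r]=|\det A|$. This proves (\ref{eqDeg}). Relations persist since
$x_{r+1},\dots,x_d$ are unchanged. Finally, Lemma \ref{LemmaPerron} merely
replaces $\beta_1,\dots,\beta_r$ by another basis of the same kind.
\end{proof}

\begin{Corollary}\label{CorUp}
If $L$ is $\ell$-uniformizable, so is every finite extension $L'\subset K^*$
of $L$.
\end{Corollary}

\begin{proof}
Let $L'=L(w)$. Write $1/F'(w)$, and the elements of a given finite subset of
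$L'$, as polynomials in $w$. Choose $R$ so that $R^\circ$ contains their
coefficients and those of $F$, and apply Proposition \ref{PropUp}.
\end{proof}

\section{Resolution of $p_\infty$}\label{SecRes}

Let $t\in K^*$ be transcendental over $L$. Every finite subset of $L(t)$ lies in
a ring $k[E][t,1/\Phi(t)]$, with $E\subset L$ finite and $0\ne\Phi\in L[T]$. Say
that a frame $S$ of $L(t)$ \emph{solves} $(E,t,\Phi)$ if this ring lies in
$S^\circ$.

For a monic polynomial $\phi$, let $\Res(\phi,\psi)$ be the product of the
values of $\psi$ at the roots of $\phi$, counted with multiplicity. It is a
polynomial over $\Z$ in the coefficients of $\phi$ and $\psi$.

\begin{Lemma}\label{LemmaFold}
Let $\phi\in L[T]$ be monic and nonconstant, and put
$$
v=\phi(t),\qquad \Psi(Y)=\Res(\phi-Y,\ \phi'\Phi)\in L[Y].
$$
Suppose that a frame $R$ of $L(v)$ solves $(E,v,\Psi)$, and that $R^\circ$
contains the coefficients of $\phi$ and $\Phi$. Then Proposition \ref{PropUp}
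applies to $R$ and $w=t$, and the resulting frame solves $(E,t,\Phi)$.
\end{Lemma}

\begin{proof}
The minimal polynomial of $t$ over $L(v)$ is $\phi(T)-v$. The norm of
$\phi'(t)\Phi(t)$ from $R^\circ[t]$ to $R^\circ$ is the unit $\Psi(v)$. So
$\phi'(t)$ and $\Phi(t)$ are units of $R^\circ[t]$.
\end{proof}

\begin{Proposition}\label{PropLU}
Every field $L$ between $k$ and $K^*$ is $0$-uniformizable.
\end{Proposition}

\begin{proof}
The field $k$ is a frame of itself. By Corollary \ref{CorUp} and induction on
the transcendence degree, it suffices to assume that $L$ is $0$-uniformizable
and to solve every triple $(E,t,\Phi)$. We may assume that $\Phi$ is monic and
nonconstant. Let $\mu$ be the largest degree over $L$ of a root of $\Phi$, and
$\mu'$ the number of distinct roots of that degree. We use induction on
$(\mu,\mu')$, ordered lexicographically.

Suppose that $\mu>1$. Let $\phi$ be the minimal polynomial of a root of degree
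$\mu$, and form $v$ and $\Psi$. The roots of $\Psi$ are the elements
$\phi(\xi)$, where $\xi$ is a root of $\phi'\Phi$, and the degree of $\phi(\xi)$
is at most that of $\xi$. The roots of $\phi'$ have degree less than $\mu$, and
the roots of $\phi$ are sent to $0$. So $\Psi$ has a smaller pair than $\Phi$.
Add the coefficients of $\phi$ and $\Phi$ to $E$, solve $(E,v,\Psi)$ by
induction, and apply Lemma \ref{LemmaFold}.

Suppose that $\mu=1$. Choose a root $a$ with $\nu(t-a)$ maximal, add it to $E$,
and replace $t$ by $t-a$. Now $0$ is a root, and every root $a$ satisfies
\begin{equation}\label{eqMin}
\nu(t-a)=\min\{\nu(t),\nu(a)\}.
\end{equation}
Take a frame $R$ of $L$ such that $E\subset R^\circ$ and the nonzero roots are
units of $R^\circ$. On the free abelian group generated by $x_1,\dots,x_r,t$,
the valuation has a kernel of rank $0$ or $1$. Let $u$ generate the kernel, with
$u=1$ in the first case. Apply Perron's lemma to the image, and lift the
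resulting basis to elements $y_1,\dots,y_{r'}$ of the group. We can arrange that
$x_1,\dots,x_r$ are products of the $y_i$ and $u^{\pm1}$, and that
$$
B=R[y_1,\dots,y_{r'},u^{\pm1}]
$$
contains $t/a$ or $a/t$ for each nonzero root $a$.

Modulo $y_1,\dots,y_{r'},x_{r+1},\dots,x_d$, the ring $B$ is a quotient of
$\kappa_R$ if $r'=r+1$, and of a ring of Laurent polynomials in one variable
over $\kappa_R$ if $r'=r$. In both cases the maximal ideal of $S=B_\nu$ is
generated by $d+1$ elements, beginning with $y_1,\dots,y_{r'}$. So $S$ is a
frame of $L(t)$. The ring $S^\circ$ contains $R^\circ$ and $t^{\pm1}$. For each
nonzero root $a$, by (\ref{eqMin}), either $(t-a)/t$ or $(t-a)/a$ is an element
of $S$ of value zero, hence a unit. Thus $S$ solves $(E,t,\Phi)$.
\end{proof}

\begin{Proposition}\label{PropRelation}
Suppose that $L$ is $\ell$-uniformizable, and that $t\in K^*$ is transcendental
over $L$ but integral over $U_L$. Then $L(t)$ is $(\ell+1)$-uniformizable.
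\end{Proposition}

\begin{proof}
We solve a given triple $(E,t,\Phi)$ by a frame with $\ell+1$ relations. Scaling
$\Phi$ and enlarging $E$, we may assume that $\Phi$ has coefficients in
$V^*\cap L$. The hypothesis implies that $\nu(t)\ge0$. It also implies that
$\nu$ is nontrivial on $L$, as otherwise $U_L=L$.

Let $g$ be the minimal polynomial of $t$ over $Q(U_L)$. By Lemma \ref{LemmaVal},
$U_L$ is normal, so $g\in U_L[T]$. The irreducible polynomial $g$ divides
neither $g'$ nor $\Phi$, because $\Phi(t)\ne0$. Hence
$$
\rho=\Res(g,\ g'\Phi)
$$
is a nonzero element of $U_L$. Choose a model $B$ of $L$ such that
$\Phi\in B[T]$, $g\in\overline B[T]$, and $B$ contains an element $b\ne0$ with
$\nu(b)>\nu(\rho)$. Choose $N$ with $N\nu(m_B)\ge3\nu(b)$. Lift $g$ to a monic
$\hat g\in\hat B[T]$, and take a monic $\phi\in B[T]$ with
$$
\phi\equiv\hat g\bmod m_B^N\hat B[T].
$$
Form $v=\phi(t)$ and $\Psi\in B[Y]$ as in Lemma \ref{LemmaFold}. In $W$ we have
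$v=(\phi-g)(t)$ and $\Psi(0)\equiv\rho\bmod m_B^NW$. Therefore
$$
\nu(v)\ge3\nu(b),\qquad \nu(\Psi(0))=\nu(\rho)<\nu(b).
$$

By Lemma \ref{LemmaPerron} there is a frame $R_1\supset B$ of $L$ with $\ell$
relations such that $E\subset R_1^\circ$, the elements $\Psi(0)$ and $b/\Psi(0)$
are monomials, and $m_B^N\subset b^3R_1$. The element $v_1=v/b$ is
transcendental over $L$ and has positive value. So $R=R_1[v_1]_\nu$ is a frame
of $L(v)$ with one new parameter $v_1$, which we insert after $x_{r+\ell}$.
Since
$$
\Psi(v)\in\Psi(0)+b\,v_1R\subset\Psi(0)(1+m_R),
$$
the frame $R$ solves $(E,v,\Psi)$. Lemma \ref{LemmaFold} yields a frame $S$
which solves $(E,t,\Phi)$ and has $\ell$ relations. Its parameter in position
$r+\ell+1$ is $v_1$.

As $t$ is integral over $R$, it lies in $S$. In $\hat S$ we can therefore write
$$
\hat g(t)=v+(\hat g-\phi)(t)=b\,(v_1+b^2z),\qquad z\in\hat S.
$$
The left side maps to $g(t)=0$ in $W$. Hence $v_1+b^2z\in p(\hat S)_\infty$.
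Since $b\in m_S$, this is the required additional relation.
\end{proof}

\begin{Theorem}\label{ThmRes}
The field $K$ is $(n-\lambda)$-uniformizable.
\end{Theorem}

\begin{proof}
Take a model $R$ of $K$ with $\dim\overline R=\lambda$. Since $m_R$ generates
the maximal ideal of $\overline R$, there are $z_1,\dots,z_\lambda\in m_R$ which
form a system of parameters of $\overline R$. The map
$k[[Z_1,\dots,Z_\lambda]]\to\overline R$ sending $Z_i$ to $z_i$ is finite, hence
injective by comparison of dimensions. So $L_0=k(z_1,\dots,z_\lambda)$ has
transcendence degree $\lambda$, and the image of the map lies in $U_{L_0}$.

Complete the $z_i$ to a transcendence basis of $K$ by elements
$t_1,\dots,t_{n-\lambda}\in R$, and put $L_i=L_0(t_1,\dots,t_i)$. Each $t_i$ is
integral over $U_{L_0}\subset U_{L_{i-1}}$. By Propositions \ref{PropLU} and
\ref{PropRelation}, $L_i$ is $i$-uniformizable. As $K$ is finite over
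$L_{n-\lambda}$, Corollary \ref{CorUp} completes the proof.
\end{proof}

\section{Ramification}\label{SecRam}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $E$ be a finite subset of $V^*\setminus\{0\}$. We first construct
$R_0\subset R\subset S$ satisfying (1)--(4), such that the elements of $E$ are
monomials of $S$ and those of $E\cap K$ are monomials of $R_0$. Enlarge $E$ to
contain a lift of $\tau$, elements whose values represent all classes of
$\Gamma^*/\Gamma$, and $s$ elements of $V$ with rationally independent values.

\smallskip
\emph{The rings $R_0$ and $S$.} Write $K^*=K(w)$, with minimal polynomial $F$.
By Ostrowski's lemma, $w$ has degree $ef$ over $Q(V^{\hs})$. The ring $V^{\hs}$
is the direct limit of the Henselizations of the normal models of $K$. If $R_0$
is such a model and $D$ is the model of $K^*$ lying over it, then $R_0^{\hs}$
and $D^{\hs}$ are domains algebraic over $R_0$ and $D$, so they embed in
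$V^{\hs}$ and $(V^*)^{\hs}$. Moreover $Q(D^{\hs})=Q(R_0^{\hs})(w)$. For all
large $R_0$, the field $Q(R_0^{\hs})$ contains the coefficients of the minimal
polynomial of $w$ over $Q(V^{\hs})$, and so
\begin{equation}\label{eqBound}
[Q(D^{\hs}):Q(R_0^{\hs})]\le ef.
\end{equation}

By Theorem \ref{ThmRes} and Lemma \ref{LemmaPerron}, there is a frame $R_0$ of
$K$, with relations $g_1,\dots,g_{n-\lambda}$, such that
\begin{itemize}
\item (\ref{eqBound}) holds, and the elements of $E\cap K$ are monomials of
$R_0$;
\item $F\in R_0^\circ[T]$, and $R_0^\circ[w]$ contains $1/F'(w)$ and
$a^{\pm1}$ for all $a\in E$.
\end{itemize}
The choice of $E$ forces $r=s$. Let $S$ be given by Proposition \ref{PropUp},
modified by Lemma \ref{LemmaPerron} so that the elements of $E$ are monomials.
Put $y_i=x_i$ for $i>s$.

The map $\Omega/\Lambda\to\Gamma^*/\Gamma$ is surjective, so
$|\det A|=[\Omega:\Lambda]\ge e$. Also $\tau\in\kappa_S$, and $\tau$ has degree
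at least $f$ over $\kappa_{R_0}$. Comparing (\ref{eqDeg}) with (\ref{eqBound}),
we obtain
\begin{equation}\label{eqEF}
|\det A|=e,\qquad \Omega/\Lambda=\Gamma^*/\Gamma,\qquad
\kappa_S=\kappa_{R_0}[\tau],\qquad [\kappa_S:\kappa_{R_0}]=f.
\end{equation}

\smallskip
\emph{The ring $R$.} For $\gamma\in\Lambda$, let $x^\gamma$ be the Laurent
monomial in $x_1,\dots,x_s$ of value $\gamma$. The monoid
$P=\Lambda\cap\sum_{i\le s}\N\nu(y_i)$ is finitely generated and saturated, and
contains $\nu(x_1),\dots,\nu(x_s)$. Define
$$
R=R_0[\,x^\gamma\mid\gamma\in P\,]_\nu\subset S.
$$
This is a local ring of a toric blowup of $R_0$. Since $R_0$ is essentially
\'etale over $k[x_1,\dots,x_n]$, the ring $R$ is a localization of its base
change to the normal toric ring $k[P][x_{s+1},\dots,x_n]$. Hence $R$ is normal,
$\kappa_R=\kappa_{R_0}$, and
\begin{equation}\label{eqToric}
\hat R=\kappa_R[[P]][[x_{s+1},\dots,x_n]].
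\end{equation}
Let $D'$ be the model of $K^*$ lying over $R$. Then $D\subset D'\subset S$,
because $S$ is normal. For $i\le s$, the power $y_i^e$ is a unit of $D$ times
$x^{e\nu(y_i)}\in R$, so $y_i\in D'$. Thus $D'=S$, which proves (1).

\smallskip
\emph{The action.} Write $\tilde S=\hat S\otimes_{\kappa_S}k'$ and
$\tilde R=\hat R\otimes_{\kappa_R}k'$. The units of $\tilde S$ form a divisible
group, by Hensel's lemma. As $\det A\ne0$, we can multiply $y_1,\dots,y_s$ by
units to obtain $\bar y_1,\dots,\bar y_s$ with
$x_i=\prod_m\bar y_m^{a_{im}}$. By (\ref{eqToric}), $\tilde R$ consists of the
series in $\bar y_1,\dots,\bar y_s,y_{s+1},\dots,y_n$ which involve only those
$\bar y^\alpha$ with $\sum\alpha_i\nu(y_i)\in\Lambda$.

Let $G=\Hom(\Gamma^*/\Gamma,k'^\times)$, and fix once and for all an isomorphism
$G\cong\Gamma^*/\Gamma$. Let $\chi\in G$ act on $\tilde S$ by
$$
\bar y_i\longmapsto\chi(\nu(y_i))\,\bar y_i\quad(i\le s),\qquad
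y_i\longmapsto y_i\quad(i>s).
$$
Since $\Omega/\Lambda=\Gamma^*/\Gamma$, the action is faithful and
$\tilde S^G=\tilde R$.

The characters of $\Omega/\Lambda$ are the maps $\nu(y_i)\mapsto\zeta^{u_i}$
with $u\in\Z^s$ and $Au\in e\Z^s$, that is, with $u=\adj(A)c$ for some
$c\in\Z^s$. Such a character is trivial exactly when $c\in A\Z^s$. This
identifies $G$ with $\Z^s/A\Z^s$ and proves (4). The rank of $\hat S$ over
$\hat R\otimes_{\kappa_R}\kappa_S$ is that of $\tilde S$ over $\tilde R$, namely
$|G|=e$. Together with (\ref{eqEF}), this proves (2).

\smallskip
\emph{The primes.} In (\ref{eqToric}), substitute $g_i$ for $x_{s+i}$, for
$1\le i\le n-\lambda$. This substitution is the identity on
$m_{\hat R}/m_{\hat R}^2$, so it is an automorphism. Therefore
$$
\hat R/(g_1,\dots,g_{n-\lambda})\cong
\kappa_R[[P]][[\,x_i\mid i>s+n-\lambda\,]]
$$
is a normal toric domain of dimension $\lambda$. It maps onto $\overline R$,
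which has dimension at least $\lambda$, so it equals $\overline R$. Likewise
$\hat S/(g_1,\dots,g_{n-\lambda})$ is regular of dimension $\lambda$. It maps
onto $\overline S$, which is a finite extension of $\overline R$, so it equals
$\overline S$. This proves (3).

\smallskip
\emph{The directed system.} Let $I$ be the set of finite subsets of
$V^*\setminus\{0\}$, ordered by inclusion. We define
$R_0(j)\subset R_j\subset S_j$ by induction on the size of $j$, using the
construction above. For $E$ we take $j$ together with, for each proper subset
$j_0$ of $j$, the parameters of $S_{j_0}$ and nonzero generators of $R_{j_0}$
and $S_{j_0}$. The inclusions, the monomial relations and the four unions in (5)
follow at once. The matrices of exponents are invertible over $\Q$, since each
$\Omega_j$ has rank $s$. The $S_j$ are cofinal among the models of $K^*$, so
$\lambda_{V^*}=\lambda$ by (3) and Lemma \ref{LemmaDim}.

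It remains to show that the local homomorphism
$\iota:\tilde S_j\to\tilde S_{j'}$ commutes with $G$ for $j<j'$. It takes
$\tilde R_j$ into $\tilde R_{j'}$, so the images of $y_{s+1}(j),\dots,y_n(j)$
are invariant. For $i\le s$, write
$$
\iota(\bar y_i(j))=\epsilon\,\bar y(j')^\alpha,\qquad
\sum_m\alpha_m\nu(y_m(j'))=\nu(y_i(j)),
$$
with $\epsilon$ a unit. The $e$-th powers of $\iota(\bar y_i(j))$ and
$\bar y(j')^\alpha$ are invariant, hence so is $\epsilon^e$. For $\chi\in G$,
the quotient $\chi(\epsilon)/\epsilon$ is then a root of unity with residue $1$,
so it equals $1$. Thus $\chi$ multiplies $\iota(\bar y_i(j))$ by
$\chi(\nu(y_i(j)))$. By continuity, $\iota$ commutes with $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By cofinality, $\overline U=U_K$ and $\overline U^*=U_{K^*}$. So the first
assertion is Lemma \ref{LemmaVal}.

Suppose that $k=k'$. Then $G$ acts on $\hat S_j$ and fixes the generators $g_i$
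of $p(\hat S_j)_\infty$, so it acts on $\overline S_j$. This action is faithful,
since $\bar y_1,\dots,\bar y_s$ have nonzero images. Averaging over $G$ shows
that $\overline S_j^{\,G}$ is the image of $\hat S_j^G=\hat R_j$, which is
$\overline R_j$. The actions are compatible, so $G$ acts faithfully on
$\overline U^*$ with invariants $\overline U$. Every element of
$Q(\overline U^*)$ can be written with an invariant denominator, so
$Q(\overline U^*)^G=Q(\overline U)$. By Artin's theorem, $Q(\overline U^*)$ is
Galois over $Q(\overline U)$ with group $G\cong\Gamma^*/\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} D. Abramovich, J. Denef and K. Karu, \emph{Weak toroidalization
over non-closed fields}, Manuscripta Math. 142 (2013); arXiv:1010.6171.

\bibitem{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in
characteristic 0}, Invent. Math. 139 (2000), 241--273.

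\bibitem{B} G. V. Belyi, \emph{On Galois extensions of a maximal cyclotomic
field}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 267--276.

\bibitem{BP} F. Bogomolov and T. Pantev, \emph{Weak Hironaka theorem}, Math.
Res. Lett. 3 (1996), 299--307.

\bibitem{C} S. D. Cutkosky, \emph{Local monomialization and factorization of
morphisms}, Ast\'erisque 260, 1999.

\bibitem{CE} S. D. Cutkosky and S. ElHitti, \emph{Formal prime ideals of
infinite value and their algebraic resolution}, arXiv:0905.4518.

\bibitem{CG} S. D. Cutkosky and L. Ghezzi, \emph{Completions of valuation
rings}, Contemp. Math. 386, Amer. Math. Soc., 2005.

\bibitem{CP} S. D. Cutkosky and O. Piltant, \emph{Ramification of valuations},
Adv. Math. 183 (2004), 1--79.

\bibitem{D} J. Decaup, \emph{Simultaneous monomialization}, arXiv:1901.03365.

\bibitem{E} O. Endler, \emph{Valuation theory}, Springer, 1972.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique
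IV, quatri\`eme partie}, Publ. Math. IH\'ES 32, 1967.

\bibitem{SGA} A. Grothendieck et al., \emph{Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HOST} F. J. Herrera Govantes, M. A. Olalla Acosta, M. Spivakovsky and
B. Teissier, \emph{Extending a valuation centred in a local domain to the formal
completion}, Proc. London Math. Soc. 105 (2012), 571--621.

\bibitem{J} H. W. E. Jung, \emph{Darstellung der Funktionen eines algebraischen
K\"orpers zweier unabh\"angigen Ver\"anderlichen $x,y$ in der Umgebung einer
Stelle $x=a$, $y=b$}, J. Reine Angew. Math. 133 (1908), 289--314.

\bibitem{KK} H. Knaf and F.-V. Kuhlmann, \emph{Abhyankar places admit local
uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005),
833--846.

\bibitem{M} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press,
1986.

\bibitem{P} K. H. Paranjape, \emph{The Bogomolov--Pantev resolution, an
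expository account}, arXiv:math/9806084.

\bibitem{SS} J.-C. San Saturnino, \emph{Uniformisation locale des sch\'emas
quasi-excellents de caract\'eristique nulle}, arXiv:1311.3525.

\bibitem{Z} O. Zariski, \emph{Local uniformization on algebraic varieties}, Ann.
of Math. 41 (1940), 852--896.

\end{thebibliography}

\end{document}
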